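\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Time Delay as a Universal Bifurcation Parameter of a Population System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interacting populations usually respond to one another after a time lag. For the generalized Volterra model of Dimitrova and Vitanov, simulations by Dushkov, Jordanov and Vitanov indicate that a growing lag can turn a limit cycle into a chaotic attractor, or the reverse. We prove that it can produce an arbitrary bifurcation scenario. Every smooth one-parameter family of orientation-preserving embeddings of the $d$-ball into its interior, $d\ge2$, is approximated by the Poincar\'e maps of one fixed system of $d+1$ populations, with the delay as the only parameter. Three populations can therefore alternate between a limit cycle and a hyperbolic chaotic attractor any number of times, at prescribed delays. With more populations, quadratic per capita growth rates suffice. For three populations with linear adaptation we prove that the delay can both create and destroy a Lorenz attractor. No computer assistance is used.
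\end{abstract}

\textbf{Keywords}: Population dynamics; Generalized Volterra equations; Time delay; Invariant manifolds; Bifurcations; Lorenz attractor.

\section{Introduction}

Delay equations are a standard tool of population dynamics \cite{Kuang}, and a basic question about them is how the attractor changes when the delay grows. Dushkov, Jordanov and Vitanov \cite{DJV} studied this question for the model of adapting populations of Dimitrova and Vitanov \cite{DV1,DV2}. For three populations they observed numerically a transition from a limit cycle to chaos at one choice of coefficients, and the opposite transition at another.

The related rigorous results are of three kinds. First, a small delay reduces to a small perturbation of an ordinary differential equation \cite{Driver,Chicone} and preserves horseshoes \cite{WZ}. Second, chaos has been proved in particular delay equations, for specially constructed feedbacks \cite{LW} and recently, with computer assistance, for the Mackey--Glass equation \cite{HLM}. Third, prescribed dynamics can be built into population systems \cite{Smale,KV} or delay equations \cite{FM} by a suitable choice of the right-hand side. In these realization theorems a change of the dynamics is obtained by changing the equation. The dependence of a fixed equation on its delay has been described for destabilization of equilibria \cite{WCKY}, and for periodic orbits of scalar equations with monotone feedback \cite{LN}, where chaos is impossible.

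Below we fix all coefficients and prescribe the whole dependence of the dynamics on the delay. Theorem \ref{t1} shows that any smooth family of return maps can be obtained, up to an arbitrarily small error. We know of no earlier theorem of this type for chaotic dynamics. Theorem \ref{t2} proves both transitions for three populations with linear adaptation, at coefficients different from those simulated in \cite{DJV}.

Several ingredients come from earlier work. Our reduction is a version of that of Ryabov, Driver and Chicone \cite{Driver,Chicone}, made uniform in a singular limit where the effect of the delay does not vanish. Steering a continuum of systems by one parameter-independent input is the idea of ensemble control \cite{KL,ABSa}. Lowering the degree by adding variables is classical \cite{Kerner}. The undelayed Lorenz attractor is that of Ovsyannikov and Turaev \cite{OT}.

\section{Mathematical formulation of the problem}

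The densities $N=(N_1,\dots,N_n)$ have per capita growth rates
\begin{equation}\label{g}
g_i(N)=r_i(N)\Big[1-\sum_{j=1}^n\alpha_{ij}(N)N_j\Big].
\end{equation}
Adaptation is described, as in \cite{DV1,DJV}, by the series
\begin{equation}\label{adapt}
r_i=r_i^0\Big[1+\sum_l r_{il}N_l+\dots\Big],\qquad
\alpha_{ij}=\alpha_{ij}^0\Big[1+\sum_l\alpha_{ijl}N_l+\dots\Big],
\end{equation}
with real coefficients of either sign. We call the adaptation \emph{polynomial} if the series terminate, and \emph{linear} if only the displayed terms are present. The system simulated in \cite{DJV} has quadratic $g_i$. The delay is introduced there as
\begin{equation}\label{d1}
\dot N_i(t)=N_i(t-\tau)\,g_i(N(t-\tau)).
\end{equation}
All our results hold, with the same coefficients, also for the more common form
\begin{equation}\label{d2}
\dot N_i(t)=N_i(t)\,g_i(N(t-\tau)).
\end{equation}
``The delay system'' means either of these. We use two elementary facts.
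\begin{itemize}
\item[(E1)] A polynomial whose constant and linear coefficients are all nonzero has the form (\ref{g})--(\ref{adapt}) with constant $r_i$: assign each nonconstant monomial to a variable that divides it. If the polynomial is quadratic, the adaptation is linear. It stays linear after multiplication by $1-N_1$, which can be included in $r_i$.
\item[(E2)] Multiplying all $r_i^0$ by $h/T$ rescales time and turns the range of delays $[0,h]$ into $[0,T]$.
\end{itemize}

The equilibria do not depend on $\tau$, so the delay cannot create them. We therefore prescribe return maps. Let $B$ be the closed unit ball of $\R^d$, $d\ge2$. A \emph{scenario} is a $C^\infty$ map $P:[0,1]\times B\to\operatorname{int}B$ such that each $P_\mu=P(\mu,\cdot)$ is an orientation-preserving embedding.

A delay system \emph{realizes $P$ on $[0,T]$ with accuracy $(k,\varepsilon)$} if the following holds. For each $\tau=\mu T$, $0\le\mu\le1$, there are a $(d+1)$-dimensional $C^k$ manifold $M_\mu\subset(0,\infty)^n$, a local flow on it, and a cross-section $\Sigma_\mu$ parametrized by $B$, such that:
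\begin{itemize}
\item[(R1)] the forward orbits of $\Sigma_\mu$ fill a compact set $D_\mu\subset M_\mu$ and solve the delay system;
\item[(R2)] the first-return maps $\Pi_\mu:B\to\operatorname{int}B$ satisfy $\|\Pi-P\|_{C^k([0,1]\times B)}<\varepsilon$;
\item[(R3)] every solution whose initial function is close enough to a segment of an orbit in $D_\mu$ is positive and bounded for $t\ge0$, and approaches one such orbit exponentially fast.
\end{itemize}
The approximation in (R2) is joint in the delay and the state. It thus preserves hyperbolic sets and, for $k$ large enough, nondegenerate bifurcations together with their order.

\section{Analytical solution}

The expansion of $\dot x=F(x(t-\tau))$ in powers of $\tau$ begins with $\dot x=F(x)-\tau\ddot x$. The correction is small, but if the orbits run along a strongly curved surface it can act across that surface with strength of order one. We first make this precise.

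Write $u=(u',u_n)\in\R^{n-1}\times\R$. Let $V=(V',V_n)$ be a polynomial vector field and $q(u')$ a polynomial. For small $h>0$ define
\begin{equation}\label{shear}
x=\Phi(u)=u+h^{-1}q(u')e_n,\qquad F(\Phi(u))=D\Phi(u)V(u),
\end{equation}
and, with $\mathbf1=(1,\dots,1)$,
\begin{equation}\label{pop}
N=\mathbf1+h^3x,\qquad g(N)=h^3F(x).
\end{equation}
Both $F$ and $g$ are polynomial and independent of $\tau$. Bounded sets of $u$ correspond to positive densities when $h$ is small. We express solutions in the coordinates $u$, and put
\begin{equation}\label{limit}
\cY_\mu(u)=V(u)-\mu\,D^2q(u')[V'(u),V'(u)]\,e_n .
\end{equation}

\begin{lemma}\label{l1}
Fix $k\ge1$ and a closed ball $K\subset\R^n$. There is $C$ such that, for all small $h$, there are vector fields $\cX_\mu$, $0\le\mu\le1$, with the following properties for the delay system (\ref{pop}) with $\tau=\mu h$.
\begin{itemize}
\item[(i)] $\|\cX-\cY\|_{C^k([0,1]\times K)}\le Ch$.
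\item[(ii)] Every orbit of $\cX_\mu$ that stays in $K$ for $t\ge0$ solves the delay system for $t\ge0$.
\item[(iii)] Let $\tau>0$, and let $\varphi$ be a continuous initial function with $\varphi(0)\in K$ and $\sup|\varphi-\varphi(0)|\le\sqrt h$. There is an orbit $\xi(t)$ of $\cX_\mu$ with $|\xi(0)-\varphi(0)|\le C\sqrt h$ and the following property. If $\xi(t)\in K$ for $t\ge0$, then the solution exists for all $t\ge0$ and
\[
|u(t)-\xi(t)|\le C\sqrt h\,e^{-t/(2\tau)} .
\]
In both estimates $C\sqrt h$ can be replaced by a quantity that tends to zero as $\varphi$ tends to a segment of an orbit from (ii).
\end{itemize}
For each fixed $h$ these conclusions survive sufficiently small changes of the coefficients of $g$.
\end{lemma}

\begin{proof}
\emph{Removing the large factor.} Let a bar denote evaluation at $t-\tau$. The delay system is $\dot x_i=(1+h^3x_i^*)F_i(\bar x)$, where $x^*=\bar x$ for (\ref{d1}) and $x^*=x$ for (\ref{d2}). Since $\dot u_n=\dot x_n-h^{-1}Dq(u')\dot x'$, it becomes
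\begin{equation}\label{ueq}
\begin{aligned}
\dot u'&=V'(\bar u)+hR'(u,\bar u),\\
\dot u_n&=V_n(\bar u)-h^{-1}[Dq(u')-Dq(\bar u')]V'(\bar u)+hR_n(u,\bar u).
\end{aligned}
\end{equation}
The remainder $R$ is bounded in $C^{k+2}$ on bounded sets, uniformly in $h$. Nothing else about $R$ will be used, and only on a fixed ball. A small enough change of the coefficients of $g$ can be absorbed in $R$, which gives the last assertion.

For $t\ge\tau$,
\[
h^{-1}[Dq(u')-Dq(\bar u')]=\mu\int_0^1D^2q(u'(t-\sigma\tau))\,\dot u'(t-\sigma\tau)\,d\sigma .
\]
Substituting the first line of (\ref{ueq}) for $\dot u'$, we get
\begin{equation}\label{int}
\dot u(t)=\int_0^1G_h\big(\mu;u(t),u(t-\tau),u(t-\sigma\tau),u(t-\tau-\sigma\tau)\big)\,d\sigma .
\end{equation}
Here $G_h=G_0+O(h)$ in $C^{k+2}$ on bounded sets, and $G_0(\mu;u,u,u,u)=\cY_\mu(u)$. Conversely, (\ref{int}) implies (\ref{ueq}) at time $t$ if the first line of (\ref{ueq}) holds on $[t-\tau,t]$.

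Multiply $G_h$ and $G_0$ by a fixed smooth cutoff that equals $1$ when the four points lie within distance $1$ of $K$. Denote the resulting right-hand side of (\ref{int}) by $\mathcal G(\mu,u_t)$, where $u_t(s)=u(t+s)$, $-2\tau\le s\le0$. It is bounded and Lipschitz, uniformly in $h$. For the rest of this proof, $\cY$ denotes the diagonal value of the cut-off $G_0$.

\emph{The reduced field.} For a family $\cX$ with $\|\cX-\cY\|_{C^{k+1}}\le1$ and flows $\phi^s_\mu$, set
\[
(\mathcal T\cX)_\mu(u)=\mathcal G\big(\mu,\ s\mapsto\phi^s_\mu(u)\big).
\]
The points that enter this formula are images of $u$ under the flow of $\mu\cX_\mu$ for times in $[-2h,0]$. By the variational equations they differ from $u$ by $O(h)$ in $C^{k+1}$, jointly in $(\mu,u)$. This and Gronwall's inequality give
\[
\|\mathcal T\cX-\cY\|_{C^{k+1}}\le Ch,\qquad
\|\mathcal T\cX-\mathcal T\tilde\cX\|_{C^0}\le Ch\|\cX-\tilde\cX\|_{C^0}.
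\]
For small $h$ the iterates $\mathcal T^j\cY$ converge uniformly. By the Arzel\`a--Ascoli theorem they converge in $C^k$ on compact sets. The limit $\cX$ is a fixed point and satisfies (i).

The identity $\mathcal T\cX=\cX$ says that every orbit of $\cX_\mu$ solves the cut-off equation for all real $t$. An orbit as in (ii) stays within $O(h)$ of $K$ for $t\ge-3\tau$, where the cutoff has no effect. This proves (ii).

\emph{Attraction.} Take $\varphi$ as in (iii). On $[0,\tau]$ the first line of (\ref{ueq}) gives $|\dot u'|\le C$, hence $|u'-\bar u'|\le C\sqrt h$. The second line then gives $|\dot u_n|\le C/\sqrt h$. So the solution exists on $[0,\tau]$ and stays within $C\sqrt h$ of $\varphi(0)$. Continue it for $t\ge\tau$ by the cut-off equation, and consider the bounded defect
\[
\delta(t)=\dot u(t)-\cX_\mu(u(t)).
\]
For $t\ge3\tau$ and $-2\tau\le s\le0$, Gronwall's inequality gives
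\[
|u(t+s)-\phi_\mu^s(u(t))|\le C\tau\sup_{[t-2\tau,t]}|\delta|.
\]
Since $\mathcal T\cX=\cX$ and $\mathcal G$ is Lipschitz, it follows that
\[
|\delta(t)|\le C\tau\sup_{[t-2\tau,t]}|\delta|\le e^{-2}\sup_{[t-2\tau,t]}|\delta|.
\]
Thus $|\delta(t)|\le CAe^{-t/\tau}$, where $A=\sup_{[\tau,3\tau]}|\delta|\le C$.

Let $L$ be a Lipschitz constant of $\cX$, independent of $h$. The derivative of $\phi_\mu^{-t}(u(t))$ is $D\phi_\mu^{-t}\,\delta(t)$, of size at most $CAe^{(L-1/\tau)t}$. Hence $\phi_\mu^{-t}(u(t))$ has a limit $\xi(0)$, and the orbit of this point satisfies
\[
|u(t)-\xi(t)|\le C\tau Ae^{(2L-1/\tau)t}\le C\tau Ae^{-t/(2\tau)},\qquad t\ge\tau .
\]
If $\xi(t)$ stays in $K$, the cutoff is never active, so $u$ solves the original system. Finally, $A\to0$ by continuous dependence as $\varphi$ tends to a segment of an orbit from (ii). This proves (iii).
\end{proof}

The family (\ref{limit}) is only affine in $\mu$, and $\mu$ enters only one component. Nevertheless its return maps can depend on $\mu$ in any way.

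\begin{lemma}\label{l2}
Let $n=d+1$. For every scenario $P$ and all $k\ge1$, $\varepsilon>0$, there are polynomial $V,q$ and an embedded $d$-ball $\Sigma\subset\R^n$ with the following property. The orbits of $\cY_\mu$ that start on $\Sigma$ wind around the axis $u_1=u_2=0$ with positive angular velocity and return transversally to $\operatorname{int}\Sigma$ after one turn. The return maps are $\varepsilon$-close to $P$ in $C^k([0,1]\times B)$.
\end{lemma}

\begin{proof}
The embeddings $P_0(0)+s^{-1}[P_0(sy)-P_0(0)]$, $0<s\le1$, join $P_0$ to an affine map with positive determinant, which can be joined to the identity. Following this path from the identity, and then the path $s\mapsto P_{s\mu}$, gives isotopies that depend smoothly on $\mu$. Extend their velocities to a smooth field $U$. The flow of
\[
dz/d\theta=U(\mu,\theta,z),\qquad 0\le\theta\le2\pi,
\]
then equals $P_\mu$ on $B$. By the Weierstrass theorem we may take $U$ polynomial, at the cost of an arbitrarily small $C^k$ error in the flow.

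Let $m=\deg U$, and choose distinct numbers $c_0,\dots,c_m$. For $l\le m$ the powers $(z_d-c_j\mu)^l$, $0\le j\le m$, span all forms of degree $l$ in $(z_d,\mu)$, by the Vandermonde determinant. Therefore
\begin{equation}\label{ridge}
U(\mu,\theta,z)=\sum_{j=0}^mW_j(\theta,z-c_j\mu e_d)
\end{equation}
with polynomial fields $W_j$ that do not depend on $\mu$.

Choose disjoint closed intervals $J_j\subset(0,2\pi)$. Take smooth $2\pi$-periodic functions $\chi_j$ of mean $1$, supported in $J_j$ modulo $2\pi$. Take also a smooth $2\pi$-periodic function $c$ of mean zero with $c(0)=0$ and $c=c_j$ on $J_j$. For a positive integer $\omega$ put
\[
W(\theta,y)=\sum_j\chi_j(\omega\theta)W_j(\theta,y),\qquad Q(\theta)=\int_0^\theta c(\omega s)\,ds,\qquad 0\le\theta\le2\pi .
\]
Both extend smoothly and periodically in $\theta$. In the equation
\begin{equation}\label{drift}
dy/d\theta=W(\theta,y)-\mu Q''(\theta)e_d
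\end{equation}
substitute $z=y+\mu Q'(\theta)e_d$. Then $z=y$ at $\theta=0$ and $\theta=2\pi$, and
\[
dz/d\theta=\sum_j\chi_j(\omega\theta)\,W_j(\theta,z-c_j\mu e_d).
\]
By (\ref{ridge}), the average of this field over the fast phase $\omega\theta$ is $U$. Apply the first-order averaging theorem \cite{SVM} to this equation and its variational equations in $(\mu,z)$ up to order $k$. It shows that the period map of (\ref{drift}) converges in $C^k([0,1]\times B)$ to the flow map of $U$ as $\omega\to\infty$. Fix a large $\omega$. The orbits that start in $B$ remain in a fixed ball during one period.

For large $\rho$, use the coordinates
\[
u=\big((\rho+y_1)\cos\theta,\ (\rho+y_1)\sin\theta,\ y_2,\dots,y_d\big)
\]
on a solid torus. Let $V$ be the field $\dot\theta=1$, $\dot y=W(\theta,y)$, and let $q=Q(\theta)$. Since $n\ge3$, the function $q$ depends only on $u'$. Along the straight line through $u$ with velocity $V(u)$ we have $\dot\theta=1$ and $\ddot\theta=-2(W\cdot e_1)/(\rho+y_1)$ at $u$. Hence
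\[
D^2q[V',V']=Q''(\theta)-\frac{2Q'(\theta)\,(W\cdot e_1)}{\rho+y_1}.
\]
Thus $\cY_\mu$ has $\dot\theta=1$, and its $y$-component tends in $C^k$ to (\ref{drift}) as $\rho\to\infty$. Fix a large $\rho$ and let $\Sigma=\{\theta=0,\ y\in B\}$. Finally, approximate $V$ in $C^k$ and $q$ in $C^{k+2}$ by polynomials in $u$ and $u'$, respectively, on the compact region in use.
\end{proof}

\begin{theorem}\label{t1}
Let $P$ be a scenario in dimension $d\ge2$, and let $T>0$, $k\ge1$, $\varepsilon>0$. Then $P$ is realized on $[0,T]$ with accuracy $(k,\varepsilon)$
\begin{itemize}
\item[(a)] by a system of $d+1$ populations with polynomial adaptation;
\item[(b)] by a system of finitely many populations with linear adaptation and quadratic $g_i$.
\end{itemize}
In both cases the coefficients may vary in an open set of their class, and $T$ can be made smaller than $\varepsilon$ times every return time. In (a) the section does not depend on $\tau$, and (R3) also holds for a $\tau$-independent open set $\mathcal U$ of initial functions on $[-T,0]$ that contains all constants with values in the section.
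\end{theorem}

The number of populations in (a) is the least possible, because at $\tau=0$ the phase space has dimension $n$.

\begin{proof}
(a) Take $V,q$ from Lemma \ref{l2} with error $\varepsilon/2$. Apply Lemma \ref{l1} with a ball $K$ that contains the forward orbits of $\Sigma$ in its interior. For small $h$, parts (i) and (ii) give (R1) and (R2). All $\cX_\mu$-orbits from a fixed neighbourhood of $D_\mu$ reach $\operatorname{int}\Sigma$ without leaving $K$. So (iii) gives (R3), including for all initial functions within $\sqrt h/2$ of a constant in $\Sigma$.

A small change of the constant and linear coefficients puts $g$ in the required form, by (E1). The delays fill $[0,h]$ while the return times are close to $2\pi$. Now use (E2).

(b) Start from the same $V,q$, and call the variables $v\in\R^{d+1}$. We have $\cY_\mu=V+\mu Se_{d+1}$ with $S$ polynomial. The angular velocity is positive, so $V_1^2+V_2^2>0$ on a compact neighbourhood of the orbits in use. Approximate $S/(V_1^2+V_2^2)$ there in $C^k$ by a polynomial $V_0$. The return maps of
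\[
\cZ_\mu=V+\mu(V_1^2+V_2^2)V_0\,e_{d+1}
\]
are then still close to $P$.

For each multi-index $\gamma\ne0$ of length at most $\max_j\deg V_j$, introduce a variable $w_\gamma$ and choose an index $i=i(\gamma)$ with $\gamma_i>0$. Put $w_0=1$. Let $L_j(w)$ be the affine function obtained from $V_j$ by replacing each $v^\gamma$ with $w_\gamma$. With two more variables $p,m$ and a small $\eta>0$, consider the quadratic field
\begin{equation}\label{quad}
\begin{gathered}
\dot v_j=L_j(w)\quad(1\le j\le d),\qquad \dot v_{d+1}=L_{d+1}(w)+pL_0(w),\\
\eta\dot w_\gamma=v_iw_{\gamma-e_i}-w_\gamma,\qquad \eta\dot p=m-p,\qquad \eta\dot m=-m .
\end{gathered}
\end{equation}
Apply the construction (\ref{shear}) to this field, with last coordinate $m$ and with the function $\hat q=-(v_1^2+v_2^2)/(2\eta)$. The resulting $F$ is quadratic. Indeed, $m$ occurs in (\ref{quad}) only linearly with constant coefficients, and the derivative of $\hat q$ along (\ref{quad}) is $-(v_1L_1+v_2L_2)/\eta$.

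The limit family (\ref{limit}) is now (\ref{quad}) with the last equation replaced by
\[
\eta\dot m=-m+\mu\big(L_1(w)^2+L_2(w)^2\big).
\]
Its fast subsystem has the manifold of equilibria
\[
w_\gamma=v^\gamma,\qquad m=p=\mu(V_1^2+V_2^2).
\]
Order the $w_\gamma$ by degree, followed by $m$ and $p$. The fast Jacobian is then triangular with diagonal entries $-1$. The reduced field on the manifold is $\cZ_\mu$.

Treat $\mu$ as a variable with $\dot\mu=0$, and cut off as usual outside the compact region in use. By Fenichel's theorem \cite{Fen2}, for small $\eta$ there is a nearby invariant graph over $(\mu,v)$, on which the field tends to $\cZ$ in $C^k$ as $\eta\to0$. Its normal contraction rate is of order $1/\eta$, while the tangential rates stay bounded. So it is normally attracting of order $k+1$ for small $\eta$. Fix such an $\eta$.

Such a manifold persists under $C^{k+1}$-small perturbations and varies continuously in $C^k$, and nearby orbits converge exponentially to orbits on it \cite{Fen1,HPS}. Apply this to the field $\cX$ of Lemma \ref{l1}, with $k+1$ in place of $k$ and $h$ small. We obtain the manifolds $M_\mu$ with (R1) and (R2). Combining this attraction with Lemma \ref{l1}(iii) gives (R3). We finish by (E1) and (E2) as before.
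\end{proof}

We turn to three populations.

\begin{corollary}\label{c1}
Take finitely many disjoint closed intervals in $[0,T]$, and label each of them periodic or chaotic. There are one system of three populations with polynomial adaptation and one nonempty open set $\mathcal U$ of positive initial functions such that:
\begin{itemize}
\item for $\tau$ in a periodic interval, all solutions from $\mathcal U$ converge to a single exponentially stable limit cycle;
\item for $\tau$ in a chaotic interval, there is a uniformly hyperbolic chaotic attractor, and every solution from $\mathcal U$ converges to it or to one of finitely many unstable periodic orbits.
\end{itemize}
\end{corollary}

\begin{proof}
Let $d=2$. On the periodic intervals take $P_\mu(y)=y/2$. On the chaotic ones take an orientation-preserving embedding of the disc into its interior whose nonwandering set consists of a Plykin attractor and finitely many sources. It is obtained from an iterate of Plykin's diffeomorphism of the sphere \cite{Plykin} by deleting a small disc around one source. For both maps the stated behaviour persists under $C^1$-small perturbations.

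Any two orientation-preserving embeddings of $B$ into its interior can be joined through such embeddings: shrink the image and argue as at the start of Lemma \ref{l2}. So $P$ extends across the gaps to a scenario, and Theorem \ref{t1}(a) applies.
\end{proof}

The gaps between the intervals may be arbitrarily short, so the switching delays can be prescribed with any precision. The degree of the adaptation, however, depends on the data. We now obtain both transitions with three populations and \emph{linear} adaptation. Consider
\begin{equation}\label{lor}
\dot X=Y,\qquad \dot Y=X-X^3-\lambda Y-XZ,\qquad \dot Z=-\alpha Z+\beta X^2+cY^2,
\end{equation}
and put $H=Y^2/2-X^2/2+X^4/4$.

We use the following result of Ovsyannikov and Turaev \cite[Theorem 1 and Section 3.1]{OT}. There is a sequence of parameters with
\begin{equation}\label{seq}
(\alpha,\lambda,\beta)\to(1,0,0),\qquad\lambda>0,\qquad\beta/\lambda\to\kappa=\frac4{32-3\pi^2},
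\end{equation}
for which (\ref{lor}) with $c=0$ has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov \cite{ABSh}. It is born from a double homoclinic loop that tends to the figure eight $H=0$, $Z=0$. The sequence can therefore be chosen so that the attractors tend to this curve. The conditions that define such an attractor persist under $C^3$-small perturbations, symmetric or not \cite{ABSh}.

\begin{lemma}\label{l3}
There are $E_0,C_0>0$ such that the following holds far enough along (\ref{seq}). For $c=0$ the Lorenz attractor lies in the interior of
\[
\Omega=\{|H|\le E_0,\ |Z|\le C_0\lambda\}.
\]
For $c=-2\beta$, and for all sufficiently $C^1$-close systems, there are two hyperbolic attracting periodic orbits. Every orbit from $\Omega$ converges to one of them or to the saddle near the origin.
\end{lemma}

\begin{proof}
Put $Z=\lambda\zeta$, and choose $C_0>1+\kappa\max_{H\le1}(X^2+2Y^2)$. For $c=0$ and $c=-2\beta$, the bound $|\zeta|\le C_0$ is preserved while $H\le1$, and it is strict on bounded complete orbits with $H\le1$. This gives the first assertion, for any fixed $0<E_0<1$.

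Now let $c=-2\beta$. Then
\[
\dot H=-\lambda Y(Y+X\zeta),\qquad \dot\zeta=-\alpha\zeta+(\beta/\lambda)(X^2-2Y^2).
\]
In the limit (\ref{seq}), the pair $(X,Y)$ solves $\ddot X=X-X^3$. Direct differentiation along this equation shows that
\[
\zeta_*=\tfrac\kappa3\,(X^2-2XY-8H)\quad\text{satisfies}\quad\dot\zeta_*=-\zeta_*+\kappa(X^2-2Y^2).
\]
Hence $w=\zeta-\zeta_*$ obeys $\dot w=-w+o(1)$ in the full system. Moreover,
\[
-Y(Y+X\zeta_*)=(aX^2-1)Y^2-\tfrac\kappa3(X^2-8H)XY,\qquad a=\frac{2\kappa}3=\frac8{96-9\pi^2}.
\]
Note that $1<a<5/4$. The term $(X^2-8H)XY$ is a total derivative along the limiting orbits. So the drift of $H$ per turn inside a lobe of the figure eight is governed by the Duffing--van der Pol integral (cf.\ \cite{Carr})
\[
I(E)=\oint_{H=E}(aX^2-1)Y\,dX,\qquad -\tfrac14<E\le0 .
\]
With $s=\sqrt{1+4E}$ and the substitution $X^2=1+s\sigma$,
\[
I(E)=\frac{s^2}{\sqrt2}\int_{-1}^1\sqrt{1-\sigma^2}\;\psi(1+s\sigma)\,d\sigma,\qquad\psi(f)=af^{1/2}-f^{-1/2}.
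\]
The weight is even and $\psi''<0$, so the integral has negative derivative for $0<s<1$. It is positive at $s=0$ because $a>1$. At $s=1$ we find $I(0)=\frac43(\frac45a-1)<0$. Therefore $I$ has exactly one zero $E_*\in(-\frac14,0)$, with $I'(E_*)<0$ and $I<0$ on $(E_*,0]$.

\emph{Away from the figure eight.} Over a compact family of ovals, the surface $\zeta=\zeta_*$ is normally attracting and persists. The return map on the perturbed surface is $E\mapsto E+\lambda I(E)+o(\lambda)$ in $C^1$. So each lobe contains a hyperbolic attracting periodic orbit near $H=E_*$. For any fixed $E_0<|E_*|/2$, far enough along (\ref{seq}), these two orbits attract every orbit that reaches $H=-2E_0$ with $|\zeta|\le C_0$.

\emph{Near the figure eight.} Let $\Delta=\{X^2+Y^2\le\varrho^2\}$ with $\varrho$ small. In $\Delta$,
\[
\frac d{dt}(XY)\ge\tfrac12(X^2+Y^2),
\]
so $\int(X^2+Y^2)\,dt\le2\varrho^2$ over any stay in $\Delta$. A stay thus changes $H$ by at most $C\lambda\varrho^2$, and an infinite stay implies convergence to the origin.

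After a transient of bounded length, which changes $H$ by $O(\lambda)$, we have $|w|\le\varrho^2$. If $E_0\ll\varrho^2$ and $|H|\le2E_0$, each excursion outside $\Delta$ has bounded duration and follows one loop of the figure eight. It changes $H$ by $\lambda\,[I(0)+O(\varrho^2)+o(1)]$, where $o(1)\to0$ as $E_0\to0$ and along (\ref{seq}).

Choose first $\varrho$, then $E_0$, and then the parameters, so that each excursion lowers $H$ by at least $\frac34\lambda|I(0)|$ and each stay changes it by at most $\frac14\lambda|I(0)|$. An orbit from $\Omega$ then never reaches $H=2E_0$. It either converges to the origin or reaches $H=-2E_0$.

The two unstable separatrices of the origin start with $H=w=0$ and need no transient. After their first excursion, they have $H\le-\frac14\lambda|I(0)|$ at every visit to $\Delta$. They cannot converge to the origin, so they converge to the periodic orbits.

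\emph{Perturbation.} By compactness, for a $C^1$-close system every orbit from $\Omega$ enters, in bounded time, a trapping neighbourhood of a periodic orbit or a small neighbourhood of the saddle. In the second case it either converges to the saddle, or leaves close to an unstable separatrix and is carried into the basin of a periodic orbit.
\end{proof}

\begin{theorem}\label{t2}
Let $T>0$. There are two systems of three populations with linear adaptation, each with a nonempty open set $\mathcal U$ of positive initial functions on $[-T,0]$ and numbers $0<\tau_1<\tau_2<T$, which pass between the following regimes:
\begin{itemize}
\item[(C)] every solution from $\mathcal U$ converges to one of two exponentially stable limit cycles or to a saddle equilibrium;
\item[(L)] $\mathcal U$ contains a Lorenz attractor, which lies on an exponentially attracting three-dimensional invariant manifold.
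\end{itemize}
The first system is in regime (C) for $0\le\tau\le\tau_1$ and in regime (L) for $\tau_2\le\tau\le T$. For the second the order is reversed. Both statements persist under small changes of the coefficients.
\end{theorem}

\begin{proof}
Fix parameters as in Lemma \ref{l3}. Take $(c_0,c_1)=(-2\beta,0)$ for the first system and $(c_0,c_1)=(0,-2\beta)$ for the second. Let $V$ be the field (\ref{lor}) with $c=c_0$, written in the coordinates $u=(X,Y+\lambda X,Z)$, and let $q=\frac12(c_0-c_1)u_1^2$. Since $V_1=Y$, the family (\ref{limit}) is exactly (\ref{lor}) with
\[
c=(1-\mu)c_0+\mu c_1 .
\]
With $b=(c_0-c_1)/(2h)$, the field (\ref{shear}) is
\[
\begin{aligned}
F_1&=x_2-\lambda x_1,\\
F_2&=x_1\big(1-x_3+(b-1)x_1^2\big),\\
F_3&=-\alpha x_3+(\beta+\alpha b)x_1^2+2bx_1F_1+c_0F_1^2 .
\end{aligned}
\]
By (\ref{pop}), $g_1$ and $g_3$ have degree at most two, and $g_2$ is $1-N_1$ times a polynomial of degree at most two. After a small change of the constant and linear coefficients of these three polynomials, (E1) shows that the adaptation is linear.

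Both regimes of Lemma \ref{l3} are stable under $C^3$-small perturbations. By Lemma \ref{l1}(i), for small $h$ they hold for $\cX_\mu$ on intervals of $\mu$ adjoining $0$ and $1$. Choose an open set $\Omega'$ with closure in $\operatorname{int}\Omega$ that contains the Lorenz attractors in question. Let $\mathcal U$ consist of the initial functions on $[-h,0]$ with $\varphi(0)\in\Omega'$ and $\sup|\varphi-\varphi(0)|<\sqrt h$. Orbit segments on the attractor have oscillation $O(h)$, so they belong to $\mathcal U$. Parts (ii) and (iii) of Lemma \ref{l1} transfer both regimes to the delay system, and (E2) completes the proof.
\end{proof}

\section{Concluding Remarks}

The two transitions observed in \cite{DJV} are instances of a general fact. With all coefficients fixed, the delay can lead a population system through any prescribed scenario of return maps, up to an arbitrarily small error. No information on the order or the number of transitions follows from the form of the model alone. Also, a delay that is arbitrarily short compared with the period of oscillation can change the attractor completely. Any threshold below which the delay may be neglected must therefore depend on the coefficients, and not only on that period.

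The results have limits. The coefficients have both signs and lie in open sets that may be very small, and the oscillations constructed have small amplitude. The statements concern the indicated initial functions, and do not exclude other attractors or unbounded solutions. In Theorem \ref{t2} the rate $r_2$ changes sign and $g_2$ is cubic, so those systems belong to the linear-adaptation model of \cite{DJV} but not to the quadratic subfamily simulated there. We do not certify those simulations. We also leave open whether Theorem \ref{t1}(b) holds with a number of populations that depends only on $d$, or without any adaptation.

\begin{thebibliography}{99}\small
\bibitem{ABSh} V.~S. Afraimovich, V.~V. Bykov, L.~P. Shilnikov, On attracting structurally unstable limit sets of Lorenz attractor type, Trudy Moskov. Mat. Obshch. 44 (1982) 150--212.
\bibitem{ABSa} A. Agrachev, Yu. Baryshnikov, A. Sarychev, Ensemble controllability by Lie algebraic methods, arXiv:1603.07133.
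\bibitem{Carr} J. Carr, Applications of Centre Manifold Theory, Springer, 1981.
\bibitem{Chicone} C. Chicone, Inertial and slow manifolds for delay equations with small delays, J. Differential Equations 190 (2003) 364--406.
\bibitem{DV1} Z.~I. Dimitrova, N.~K. Vitanov, Influence of adaptation on the nonlinear dynamics of a system of competing populations, Phys. Lett. A 272 (2000) 368--380.
\bibitem{DV2} Z.~I. Dimitrova, N.~K. Vitanov, Chaotic pairwise competition, Theor. Popul. Biol. 66 (2004) 1--12.
\bibitem{Driver} R.~D. Driver, On Ryabov's asymptotic characterization of the solutions of quasi-linear differential equations with small delays, SIAM Rev. 10 (1968) 329--341.
\bibitem{DJV} I.~N. Dushkov, I. Jordanov, N.~K. Vitanov, Numerical study of nonlinear dynamics of a population system with time delay, arXiv:1701.08130.
\bibitem{FM} T. Faria, L.~T. Magalh\~aes, Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points, Proc. Roy. Soc. Edinburgh A 125 (1995) 759--776.
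\bibitem{Fen1} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971) 193--226.
\bibitem{Fen2} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979) 53--98.
\bibitem{HLM} O. H\'enot, J.-P. Lessard, J.~D. Mireles James, The Mackey--Glass equation is chaotic, arXiv:2612.30419.
\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, M. Shub, Invariant Manifolds, Springer, 1977.
\bibitem{Kerner} E.~H. Kerner, Universal formats for nonlinear ordinary differential systems, J. Math. Phys. 22 (1981) 1366--1371.
\bibitem{KL} N. Khaneja, J.-S. Li, Noncommuting vector fields, polynomial approximations and control of inhomogeneous quantum ensembles, arXiv:quant-ph/0510012.
\bibitem{KV} V. Kozlov, S. Vakulenko, On chaos in Lotka--Volterra systems: an analytical approach, Nonlinearity 26 (2013) 2299--2314.
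\bibitem{Kuang} Y. Kuang, Delay Differential Equations with Applications in Population Dynamics, Academic Press, 1993.
\bibitem{LW} B. Lani-Wayda, H.-O. Walther, Chaotic motion generated by delayed negative feedback, Part I, Differential Integral Equations 8 (1995) 1407--1452.
\bibitem{LN} A. L\'opez-Nieto, Periodicity in delayed self-regulation is a predator-prey process, arXiv:2506.07660.
\bibitem{OT} I.~I. Ovsyannikov, D.~V. Turaev, Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model, Nonlinearity 30 (2017) 115--137; arXiv:1508.07565.
\bibitem{Plykin} R.~V. Plykin, Sources and sinks of A-diffeomorphisms of surfaces, Math. USSR-Sb. 23 (1974) 233--253.
\bibitem{SVM} J.~A. Sanders, F. Verhulst, J. Murdock, Averaging Methods in Nonlinear Dynamical Systems, 2nd ed., Springer, 2007.
\bibitem{Smale} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976) 5--7.
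\bibitem{WCKY} Y. Wang, J. Cao, J. Kurths, S. Yanchuk, Universal bifurcation scenarios in delay-differential equations with one delay, arXiv:2312.17588.
\bibitem{WZ} K. W\'ojcik, P. Zgliczy\'nski, Topological horseshoes and delay differential equations, Discrete Contin. Dyn. Syst. 12 (2005) 827--852.
\end{thebibliography}

\end{document}
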